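\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal light cone of lattice bosons with arbitrarily long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast information can travel in a chain of bosons with nearest-neighbor tunneling and density-density interactions decaying as $1/R^{\alpha}$. For every $\alpha>0$ and every initial state of bounded mean density, we prove that a signal between local observables at distance $R$ needs a time $R^{\min(1,\alpha/3)-o(1)}$. The bound is uniform in the system size and requires neither weak interactions nor any rescaling of the potential. An algebraic cone was previously known only for $\alpha>2$, and with a smaller exponent. We also construct a driving protocol which shows that the new exponent is optimal. Locality is protected because particles can only be displaced locally, so that distant regions communicate through dipoles whose size is limited by the elapsed time.
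\end{abstract}

\maketitle

Nonrelativistic quantum mechanics has no built-in speed limit, yet in most lattice systems a local disturbance takes time to be felt far away. For bounded short-range couplings, this is the content of the Lieb-Robinson (LR) theorem~\cite{LR}, and the corresponding cone has been observed with ultracold atoms~\cite{Cheneau}. Bosons are harder to treat because their tunneling amplitudes grow with the occupation numbers. For the short-range Bose-Hubbard chain at controlled density, the cone is now known to be linear up to logarithms~\cite{KVS,EL}.

Couplings that decay as $1/R^\alpha$ change the picture~\cite{HK,FF}. In spin chains the cone is linear for $\alpha>3$~\cite{CL,KS} and has the form $t\sim R^{\alpha-2}$ for $2<\alpha<3$~\cite{TranBound}. For $\alpha\le2$, signals can outrun every algebraic cone~\cite{TranProtocol}. For long-range bosons, Rubiliani, Shang, and Kuwahara recently obtained algebraic cones, again for $\alpha>2$~\cite{RSK}. In one dimension and for two-body interactions, their bound reads $t\gtrsim R^{\min(1/3,\,1-2/\alpha)}$. None of these results explains the finding of Cevolani, Carleo, and Sanchez-Palencia that the long-range Bose-Hubbard (LRBH) chain stays quasi-local even for $\alpha<1$, where the transverse Ising chain responds instantaneously~\cite{CCS}. That finding rests on variational calculations and on Bogoliubov theory for weak quenches. Improved bounds are known when all the terms of the Hamiltonian commute~\cite{LW}, and were anticipated when the long-range terms do~\cite{WH}. Commutativity cannot be the explanation, however, since the Ising couplings commute as well. Bounds on particle transport~\cite{FLS,VKS} do not settle the question either, because information can travel faster than particles.

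In this work, we prove that quasi-locality is protected in the exact LRBH dynamics for every $\alpha>0$, and we find the optimal exponent of the cone. For $\alpha<3$, including the nonsummable regime $\alpha\le1$, a signal needs a time $R^{\alpha/3}$, up to an arbitrarily small loss in the exponent. For $\alpha\ge3$ the cone is linear with the same accuracy. Both laws are attained in a suitably driven chain. We first state the results and then describe the mechanism. Complete proofs are given in the Supplemental Material below.

\paragraph*{Long-range Bose-Hubbard model.--}

We consider an open chain of $L$ sites with Hamiltonian
\begin{multline}
H(t)=-\sum_x\big[J_x(t)\hat b_x^\dagger\hat b_{x+1}+\text{h.c.}\big]\\
+\sum_xu_x(n_x,n_{x+1};t)+V(t)\sum_{x<y}\frac{n_xn_y}{(y-x)^\alpha},
\label{H}
\end{multline}
where $n_x=\hat b_x^\dagger\hat b_x$. The coefficients are piecewise continuous in time, and the units are such that $\hbar=1$ and $|J_x|,|V|\le1$. The real functions $u_x$ are arbitrary. They may contain a Hubbard interaction of any strength, a trap, disorder, or a neutralizing background. The occupations are either unrestricted or subject to the hard-core constraint $n_x\le1$. We write $U$ for the propagator from $0$ to $t$, and $A(t)=U^\dagger AU$.

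Let $A$ and $B$ be number-conserving operators of norm at most one, supported on intervals of at most $\ell$ sites. The first interval ends at $x_0$ and the second starts at $x_0+R$. The opposite order follows by reflection. We measure the density around them by
\begin{equation}
\cN=\frac1R\sum_x\omega_xn_x,\quad
\omega_x=\Big(1+\frac{|x-x_0|}{R}\Big)^{-1-\alpha/4},
\label{N}
\end{equation}
and denote by $P_\nu$ the projector onto $\cN\le\nu$.

\begin{theorem}
For every $\alpha>0$ and $0<\epsilon<1$ there is a constant $C$, depending only on $\alpha$ and $\epsilon$, such that
\begin{equation}
\big\|[A(t),B]P_\nu\big\|\le C\,\frac{\nu^2(t+\ell)^3}{R^{\alpha-\epsilon}}
\label{main}
\end{equation}
whenever $\nu\ge1$ and $\nu(t+\ell)\le R^{1-\epsilon}$. The same bound holds for the connected correlation $|\langle A(t)B(t)\rangle-\langle A(t)\rangle\langle B(t)\rangle|$ in any initial Fock state with $\cN\le\nu$.
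\end{theorem}

For hard-core bosons, $P_\nu=1$ as soon as $\nu\ge1+8/\alpha$, so that Eq.~(\ref{main}) bounds the operator norm. The Jordan-Wigner transformation gives the same result for spinless fermions. In these cases the exponent $\alpha/3$ replaces the spin exponent $\alpha-2$, which it exceeds for all $\alpha<3$.

For soft-core bosons in an arbitrary pure or mixed state, the Cauchy-Schwarz and Markov inequalities give
\begin{equation}
|\langle[A(t),B]\rangle|\le C\,\frac{\nu^2(t+\ell)^3}{R^{\alpha-\epsilon}}+2\sqrt{\langle\cN\rangle/\nu}.
\label{state}
\end{equation}
Suppose that the initial mean occupations $\langle n_x\rangle$ are bounded, and take $\nu=R^\epsilon$ with $\epsilon$ small. The response then vanishes as a power of $R$ in every region
\begin{equation}
t+\ell\le R^\zeta,\qquad\zeta<\min(1,\alpha/3).
\label{cone}
\end{equation}
No higher moment of the density is needed. Moreover, in \emph{any} state at filling $n$, the average of $\langle\cN\rangle$ over $x_0$ is at most $(1+8/\alpha)n$. The spatially averaged response after a quench from any ground state therefore obeys the same cone.

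\paragraph*{Fastest signals.--}

For $\alpha\ge3$, the exponent in Eq.~(\ref{cone}) is attained by moving a single particle along the chain. For smaller $\alpha$, it is attained by a collective process.

\begin{theorem}
Let $0<\alpha\le3$ and $\epsilon>0$. For all large $R$ there are a Hamiltonian~(\ref{H}), a Fock state $\psi$ with $n_x\le1$, and operators $A,B$ as above with $\ell\le2$, such that
\begin{equation}
\big\|[A(t),B]\psi\big\|\ge2-C/R
\end{equation}
at a time $t\le CR^{\alpha/3+\epsilon}$. This holds for both soft-core and hard-core bosons.
\end{theorem}

The protocol uses the uniform potential $1/R^\alpha$, which is only switched on and off globally. The other controls have bounded coefficients. They are the tunneling amplitudes, on-site potentials, and the Hubbard interaction, replaced by a nearest-neighbor one in the hard-core case. Together, the two theorems show that the shortest signaling time at bounded density is
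\begin{equation}
t^\star(R)=R^{\min(1,\alpha/3)+o(1)}.
\end{equation}

\paragraph*{Height-field analysis.--}

The origin of this law is seen in the standard counting variables, or heights,
\begin{equation}
h_x=n_1+\dots+n_x .
\end{equation}
We attach $h_x$ to the bond $x$, which joins the sites $x$ and $x+1$. A hop across this bond changes $h_x$ by one unit and leaves all the other heights unchanged. Let $w(r)=|r|^{-\alpha}$, with $w(0)=0$. At fixed particle number, two summations by parts give
\begin{equation}
\sum_{x<y}w(y-x)n_xn_y=\sum_{x<y}K(y-x)h_xh_y+\dots,
\label{parts}
\end{equation}
where each omitted term depends on at most one height and $K(r)=2w(r)-w(r+1)-w(r-1)$. For $r\ge2$,
\begin{equation}
K(r)=-\alpha(\alpha+1)\int_{-1}^1\frac{(1-|u|)\,du}{(r+u)^{\alpha+2}}.
\label{K}
\end{equation}
The kernel has gained two powers of the distance, while tunneling has remained local. This step fails for the transverse Ising chain, where one spin flip shifts all the heights to its right.

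The price is that the heights are large, and only their changes are small. The following estimate is heuristic. In a time $t$, the sum of the heights in a region of size $R$ changes by at most about $\nu Rt$, which is the number of hops. Let us expand Eq.~(\ref{parts}) around the initial heights. The linear term is a one-body potential and couples nothing. The quadratic term makes two regions at distance $R$ accumulate a phase of order
\begin{equation}
t\,(\nu Rt)^2R^{-\alpha-2}=\nu^2t^3/R^\alpha ,
\end{equation}
in agreement with Eq.~(\ref{main}).

A proof has to overcome three obstacles. A general state has no definite heights to expand around. A signal may be relayed through many shorter scales. Finally, bosons may pile up and tunnel faster. We show that the norm of the commutator can be tested on states in which the multipole moments of the heights are nearly fixed. This turns the longest couplings into a one-body potential and a small remainder. It also singles out many intervals of low density, to which the argument is applied again at a shorter scale.

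The proof borrows the exponential weights of Combes and Thomas~\cite{CT}, which we apply to a transport distance between configurations (see also Ref.~\cite{VKS}). It also uses the idea of operator norm localization~\cite{ONL} and the block decomposition of the fast multipole method~\cite{FMM}. Adding couplings scale by scale is the strategy of Refs.~\cite{FF,CL,KS,TranBound}.

The protocol of Theorem~2 realizes the above estimate. Each particle stores a qubit in two adjacent sites, and tunneling stretches it into a dipole of length $R^{\alpha/3}$. These dipoles provide the gates of the recursive encoding scheme of Tran \emph{et al.}~\cite{TranProtocol}. Unwanted couplings are removed by coloring the registers, as in Ref.~\cite{Guo}, by Hadamard refocusing~\cite{Leung}, and by Thue-Morse sign patterns, whose low multipole moments vanish.

\paragraph*{Discussion.--}

The protection of quasi-locality reported in Ref.~\cite{CCS} is thus an exact property of the LRBH chain. It does not rely on quasi-particles, and it survives strong interactions, finite temperature, and driving. In particular, it persists in the hard-core limit, where the model becomes a spin chain, a regime left open in that work. What is protected in general is an algebraic cone. A ballistic bound valid for all the Hamiltonians~(\ref{H}) is impossible for $\alpha<3$.

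Our optimality statement concerns driven chains, and a given time-independent quench may spread more slowly~\cite{CCS,Scaling}. For instance, the Bogoliubov spectrum $E_k\propto k^{(1+\alpha)/2}$ at $\alpha<1$ sets the time scale $R^{(1+\alpha)/2}$, which is well inside the cone. Theorem~1 concerns pairs of bounded observables and uses both short-range tunneling and the smoothness of the potential. The bound of Ref.~\cite{RSK} covers more general couplings and also provides a local approximation of $A(t)$. It remains open whether the factor $R^\epsilon$ can be removed, and what the optimal cone is in higher dimensions.

\onecolumngrid
\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Constants $C$ depend only on $\alpha$ and $\epsilon$, and may change from line to line. The distance $R$ is assumed larger than such a constant, since Eq.~(\ref{main}) is otherwise trivial. We set $\lambda=\lceil\ln^2R\rceil$. All operators conserve the particle number $N$, so we fix it, and the Hilbert space is finite dimensional. No estimate depends on $N$ or $L$. Fock states are labeled by their heights $0=h_0\le h_1\le\dots\le h_L=N$, and $P_S$ projects onto a set $S$ of configurations.

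\subsection*{Motion in configuration space}

Let $\Omega$ be a set of configurations. Let $H$ be a Hamiltonian on $\ell^2(\Omega)$ with the off-diagonal matrix elements of Eq.~(\ref{H}) and an arbitrary real diagonal. Given weights $0\le\mu_x\le1$, define
\[
d(h,h')=\sum_x\mu_x|h_x-h'_x|,\qquad S^r=\{h\in\Omega:\ d(h,S)\le r\}.
\]
Then $H_{hh'}=0$ if $d(h,h')>1$. Since $\sqrt{n(n'+1)}\le n+n'$ for nonnegative integers,
\begin{equation}
\sum_{h'}|H_{hh'}|\,d(h,h')\le2\sum_x\mu_x(n_x+n_{x+1}).
\label{activity}
\end{equation}
We call the right-hand side the \emph{activity} of $h$. We shall use the Schur test: the norm of a Hermitian or anti-Hermitian matrix is at most its largest absolute row sum.

\begin{lemma}
Let $g\ge3Qt+\lambda$, and suppose that the activity is at most $Q$ on $S^{g+2}$. Then $\|(1-P_{S^g})UP_S\|\le e^{1-\lambda}$. If another Hamiltonian $H'$ acts as $H$ on all vectors supported in $S^{g+1}$, then $\|(U-U')P_S\|\le e^{1-\lambda}$. The same statements hold for the inverse propagators.
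\end{lemma}

\pf Let $F=\min\{d(\cdot,S),g-1\}$. The anti-Hermitian part of $e^FHe^{-F}$ has elements $H_{hh'}\sinh[F(h)-F(h')]$, which vanish unless $h,h'\in S^g$. Since $|\sinh z|\le2|z|$ for $|z|\le1$, its norm is at most $2Q$. Hence $\|e^FUe^{-F}\|\le e^{2Qt}$, and
\begin{equation}
\|(1-P_{S^{g-1}})UP_S\|\le e^{2Qt-g+1}.
\label{CTbound}
\end{equation}
This also holds at all earlier times, and it implies the first claim.

Now let $\chi=\min\{1,\max[0,g+1-d(\cdot,S)]\}$. We have $H'\chi=H\chi$, so that $\partial_t(U'^\dagger\chi U)=iU'^\dagger[H,\chi]U$. The commutator has norm at most $Q$ and annihilates the vectors supported in $S^{g-1}$. Integrating, and using Eq.~(\ref{CTbound}) also for $(1-\chi)UP_S$, we get
\[
\|(U-U')P_S\|\le(1+Qt)e^{2Qt-g+1}\le e^{1-\lambda}.
\]
Finally, $U^\dagger$ is the propagator of the Hamiltonian $s\mapsto-H(t-s)$, which satisfies the same assumptions. \eop

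The next lemma provides a reference configuration to expand around. A function $\rho$ is called 1-Lipschitz if $|\rho(h)-\rho(h')|\le d(h,h')$.

\begin{lemma}
Let $X=[U^\dagger AU,B]$ with $\|A\|,\|B\|\le1$, let $S\ne\emptyset$, and let $g\ge3Qt+\lambda$. Suppose that each $h\in S^{5g}$ has activity at most $Q$, and that $A|h\rangle$ and $B|h\rangle$ are supported within distance $g$ of $h$. Let $\rho_j$ be countably many real 1-Lipschitz functions, and $\kappa_j$ positive integers with $\sum_j1/\kappa_j\le1/4$. Then there is $h^0\in S$ such that the set
\[
\cZ=\{h\in\Omega:\ |\rho_j(h)-\rho_j(h^0)|\le10g\kappa_j\ \text{for all }j\}
\]
has the following property. Let $\cZ\subset\Omega'\subset\Omega$, with $\ell^2(\Omega')$ invariant under $A$ and $B$. Let $H'$ be a Hamiltonian on $\ell^2(\Omega')$ with the same matrix elements as $H$, except for diagonal ones outside $\cZ$. Then $X'=[U'^\dagger AU',B]$, acting on $\ell^2(\Omega')$, satisfies
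\[
\|XP_S\|\le2\|X'\|+Ce^{-\lambda/2}.
\]
\end{lemma}

\pf Take a unit vector $\psi$ supported in $S$ with $\|X\psi\|=\|XP_S\|$. For each $j$, sort the configurations by the value of $\lfloor\rho_j/(10g)\rfloor$ modulo $\kappa_j$, and discard a class on which $|\psi|^2$ has weight at most $1/\kappa_j$. The discarded part of $\psi$ has norm at most $1/2$. The remaining part $\psi'$ therefore obeys $\|XP_S\|\le2\|X\psi'\|$.

Group the remaining configurations of $S$ into cells. Two of them belong to the same cell if, for every $j$, no discarded interval separates their values of $\rho_j$. Within a cell, $\rho_j$ varies by at most $10g(\kappa_j-1)$. Distinct cells are at distance at least $10g$.

Each of the two terms of $X$ is a product of four factors. By Lemma~1, each factor enlarges the support by at most $g$, up to an error $e^{1-\lambda}$. Thus $\|(1-P_{Y^{4g}})XP_Y\|\le Ce^{-\lambda}$ for every $Y\subset S$. Assign each cell independently to $Y$ or to $Y'$, with equal probabilities. The sets $Y^{4g}$ and $(Y')^{4g}$ are disjoint, so the sum over distinct cells obeys
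\[
\Big\|\sum_{\cC\ne\cC'}P_\cC X^\dagger XP_{\cC'}\Big\|=4\,\big\|\mathbb E\,[P_YX^\dagger XP_{Y'}]\big\|\le Ce^{-\lambda}.
\]
It follows that $\|X\psi'\|^2\le\max_\cC\|XP_\cC\|^2+Ce^{-\lambda}$.

Choose $h^0$ in a maximizing cell $\cC$. Then $\cC^{5g}\subset\cZ$. Hence $H'$, extended by zero, acts as $H$ on the vectors supported in $\cC^{4g+1}$. Lemma~1 allows us to replace the propagators one at a time, which gives $\|XP_\cC\|\le\|X'\|+Ce^{-\lambda}$. \eop

We apply Lemma~2 to multipole moments. For a block $\beta$ of $m\ge8$ consecutive bonds with center $x_\beta$, let
\[
\rho_{\beta,p}=\sum_{x\in\beta}\big[2(x-x_\beta)/m\big]^ph_x,\qquad p=0,1,\dots
\]
Bonds outside $[1,L-1]$ are omitted from such sums. All the coefficients have modulus at most one. If two blocks of length $m$ are separated by at least $m$ bonds, then
\begin{equation}
\sum_{x\in\beta,\,y\in\beta'}K(y-x)h_xh_y=\sum_{p,p'}c_{pp'}\,\rho_{\beta,p}\,\rho_{\beta',p'},\qquad
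|c_{pp'}|\le Cm^{-\alpha-2}(2/3)^{p+p'}.
\label{multipole}
\end{equation}
Indeed, let $x$ and $y$ range over complex disks of radius $3m/4$ around the two centers, with $\beta$ on the left. Then $\mathrm{Re}(y-x)\ge m/2$, so Eq.~(\ref{K}) defines an analytic function bounded by $Cm^{-\alpha-2}$, and Cauchy's estimates apply.

Suppose that the $\rho_j$ of Lemma~2 are multiples of such moments. Let $\tilde\rho_j$ be $\rho_j-\rho_j(h^0)$, clipped to the interval $[-10g\kappa_j,10g\kappa_j]$. On $\cZ$, a quadratic form $V\sum c_{jj'}\rho_j\rho_{j'}$ equals an affine function of the heights plus
\begin{equation}
E=V\sum_{j,j'}c_{jj'}\tilde\rho_j\tilde\rho_{j'},\qquad
\|E\|\le100g^2\sum_{j,j'}|c_{jj'}|\kappa_j\kappa_{j'}.
\label{freeze}
\end{equation}
Making this substitution on all of $\Omega'$ defines an admissible $H'=H_0+E$, where $H_0$ includes the affine part. We say that the corresponding couplings have been \emph{frozen}.

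\subsection*{Barriers}

A \emph{corridor} is a nonempty set $\Omega$ obtained by restricting each height to an interval, together with the hard-core constraint if there is one. In a corridor, the heights on the two sides of a bond $x$ can be chosen independently once $h_x$ is given. Hence
\[
\ell^2(\Omega)=\bigoplus_{h_x}\ell^2(\Omega^-_{h_x})\otimes\ell^2(\Omega^+_{h_x}).
\]
Let $\cA_x$ and $\cB_x$ be the algebras of block-diagonal operators that act only on the left and only on the right factors, respectively. Each is the commutant of the other. The algebra $\cA_x$ increases with $x$, and $\cB_x$ decreases. A function of $h_x,\dots,h_y$ lies in $\cB_x\cap\cA_y$, and the hop across the bond $x$ lies in $\cB_{x-1}\cap\cA_{x+1}$. An element of $\cB_x\cap\cA_{x+r}$ is said to have range $r$.

We call $U$ \emph{$\delta$-opaque} on $[a,b]$ if $\|[U^\dagger AU,B]\|\le\delta\|A\|\|B\|$ for all $A\in\cA_a$ and $B\in\cB_b$. It is then $\delta$-opaque on every larger interval. Let $\mathbb T_b$ be the average over conjugations by the unitaries of $\cB_b$. It is a contraction onto $\cA_b$, and opacity implies
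\begin{equation}
\|U^\dagger AU-\mathbb T_b(U^\dagger AU)\|\le\delta\|A\|.
\label{twirl}
\end{equation}

\begin{lemma}
Let $[a_1,b_1],\dots,[a_n,b_n]$ be disjoint intervals, ordered from left to right.

(a) A product of $n$ unitaries, each $\delta$-opaque on all these intervals, is $2n\delta$-opaque on $[a_1,b_n]$.

(b) Let $H=H_0+E$ on $[0,t]$, with $t\sup_s\|E(s)\|\le1$. Suppose that $E$ is a sum of terms of range at most $\min_j(a_{j+1}-b_j)$. Suppose also that the propagators of $H_0$ over all subintervals of $[0,t]$ are $\delta$-opaque on every $[a_j,b_j]$. Then $U$ is $(C\delta+2^{n+1}/n!)$-opaque on $[a_1,b_n]$.
\end{lemma}

\pf Let $A\in\cA_{a_1}$ have norm one. For (a), insert $\mathbb T_{b_j}$ after the $j$th conjugation. By Eq.~(\ref{twirl}), this changes the result by at most $n\delta$ and puts it in $\cA_{b_n}$.

For (b), expand $U^\dagger AU$ in the Dyson series in $E$ up to order $n-1$. The remainder has norm at most $2^n/n!$. The term of order $r$ alternates $r+1$ evolutions under $H_0$ with $r$ commutators with $E$. Insert $\mathbb T_{b_j}$ after the $j$th evolution, and note that $[E,\cA_{b_j}]\subset\cA_{a_{j+1}}$. This shows that the term lies within $(r+1)\delta\,2^r/r!$ of $\cA_{b_n}$. Summing over $r$ and taking the commutator with $B$ gives the claim. \eop

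We now fix the scales. Let $\eta=\epsilon/(3\alpha+39)$, and let $\Lambda$ be the power of two in $(R^\eta/2,R^\eta]$. Put $m_k=\Lambda^{k+1}$ for those $k\ge0$ with $m_k\le R$. Then $k\le2/\eta$. Since $R$ is large, $\Lambda$ exceeds any fixed constant times any fixed power of $\lambda$.

The intervals $[jm_k,(j+1)m_k)$ are the $k$-blocks. We write $x\sim_ky$ if $x$ and $y$ lie in the same or in adjacent $k$-blocks. A \emph{$k$-barrier} is an interval $I=[a,b]\subset[1,L-1]$ made of $6\lambda+3$ consecutive $k$-blocks. Its \emph{load} $h_{b+1}-h_{a-1}$ is the number of particles on the sites it touches. A Hamiltonian on a corridor is \emph{$k$-local on $I$} if it has the tunneling terms of Eq.~(\ref{H}) and a diagonal part
\begin{equation}
\sum_xf_x(h_{x-1},h_x,h_{x+1})+V\sum_{\substack{x,y\in I\\x<y,\ x\sim_ky}}K(y-x)h_xh_y+D_-+D_+ .
\label{local}
\end{equation}
Here $D_-$ depends only on the heights at $x\le a+2m_k$, and $D_+$ only on those at $x\ge b-2m_k$. The real functions $f_x$ and $D_\pm$ are otherwise arbitrary and may depend on time. Finally, for $m,\nu\ge1$ we define
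\[
v(m,\nu)=\max\{\nu,\ \nu^{2/3}m^{1-\alpha/3}\},\qquad
t_k(\nu)=\frac{m_k}{\Lambda^{\alpha+7}\lambda^{3k}\,v(m_k,\nu)}.
\]
The velocity $v$ is nondecreasing in $m$ (it equals $\nu$ if $\alpha\ge3$), and $v(m,c\nu)\le c\,v(m,\nu)$ for $c\ge1$.

\begin{lemma}
Let $H$ be $k$-local on a $k$-barrier $I$ whose load is at most $\nu m_k$ throughout the corridor $\Omega$, with $\nu\ge1$. If $t\le t_k(\nu)$, then $U$ is $\delta_k$-opaque on $I$, where $\delta_k=(C\Lambda)^{k+1}e^{-\lambda/2}$. In particular, $\delta_k$ decays faster than any power of $R$.
\end{lemma}

\pf Write $m=m_k$. Cut $I$ into $2\lambda+1$ triples of blocks, and call the $\lambda$ even-numbered triples \emph{stretches}. They are separated by $3m$ bonds from one another and from the ends of $I$. We shall apply Lemma~3(b) to the stretches, using $2^{\lambda+1}/\lambda!\le e^{-\lambda}$. The proof is by induction on $k$, for all $\nu$ and all corridors at once.

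\emph{Lowest scale.} For $k=0$, let $E$ be the tunneling across the bonds of $I$. It has range $2$, and $t\|E\|\le4\nu mt\le4\Lambda^{-\alpha-5}\le1$. Consider a stretch starting at the bond $z$, and split $H_0=H-E$ into $H_-+H_+$. The part $H_+\in\cB_z$ contains the hops to the right of $I$ and the diagonal terms that involve only bonds $x\ge z$. The rest, $H_-$, lies in $\cA_{z+2m}$. Neither part changes a height on which the other depends, so they commute, even at different times. The evolution under $H_0$ thus maps $\cA_z$ into $\cA_{z+2m}$. It is $0$-opaque on each stretch, and Lemma~3(b) gives the claim.

\emph{Freezing.} Let $k\ge1$ and $m'=m/\Lambda$, and fix $A\in\cA_a$ and $B\in\cB_b$ of norm one. We use Lemma~2 with $S=\Omega$, with $\mu_x=1$ on $I$ and $\mu_x=0$ elsewhere, and with $Q=4\nu m$ and $g=3Qt+\lambda$. The operators $A$ and $B$ change no height in $I$. The functions $\rho_j$ are the moments $\rho_{\beta,p}$ of the $M=(6\lambda+3)\Lambda$ blocks of length $m'$ in $I$, and $\kappa_{\beta,p}=8M(p+1)^2$.

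We freeze the pairs in $I$ with $x\sim_ky$ but $x\not\sim_{k-1}y$. They form at most $M^2$ products of nonadjacent $(k-1)$-blocks. By Eqs.~(\ref{multipole}) and~(\ref{freeze}), $E$ is a sum of terms of range $2m$, and $\|E\|\le Cg^2M^4(m')^{-\alpha-2}$. The time $\tau=m/v(m,\nu)$ satisfies $\nu m\tau\ge1$, $\nu^2\tau^3\le m^\alpha$, and $t\le\tau\Lambda^{-\alpha-7}$. Hence $g\le13\lambda\nu m\tau$, and
\[
t\|E\|\le C\lambda^6\Lambda^{-1}\,\nu^2\tau^3m^{-\alpha}\le1 .
\]

\emph{A narrower corridor.} Let $\bar h_\beta=\rho_{\beta,0}(h^0)/m'$ be the mean height of $h^0$ in $\beta$. Since $\nu t\le m\Lambda^{-7}$, we have $g\le12(m')^2\Lambda^{-5}+\lambda$. On $\cZ$, the mean height in $\beta$ therefore differs from $\bar h_\beta$ by at most $80gM/m'\le m'$, where we used $m'\ge\Lambda$. Heights are nondecreasing, so every $h\in\cZ$ obeys
\[
h_{\min\beta}\le\bar h_\beta+m',\qquad h_{\max\beta}\ge\bar h_\beta-m'
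\]
for all the $(k-1)$-blocks $\beta\subset I$. Adding these constraints to $\Omega$ defines a corridor $\Omega'\supset\cZ$. They concern only bonds in $I$, so $A$ and $B$ restrict to elements of the algebras $\cA_a$ and $\cB_b$ of $\Omega'$.

\emph{Barriers of small load.} Each stretch contains at least $2\Lambda/(5\lambda)$ disjoint groups of $6\lambda+5$ consecutive $(k-1)$-blocks. Removing the two end blocks $\beta_\pm$ of a group leaves a $(k-1)$-barrier. Its load on $\Omega'$ is at most $\bar h_{\beta_+}-\bar h_{\beta_-}+2m'$. The differences $\bar h_{\beta_+}-\bar h_{\beta_-}$ are nonnegative and add up to at most $\nu m$, so at least half of them do not exceed $5\lambda\nu m'$. Each stretch thus contains $n$ disjoint $(k-1)$-barriers of load at most $7\lambda\nu m'$, with $\Lambda/(5\lambda)\le n\le\Lambda$.

The Hamiltonian $H_0$ is $(k-1)$-local on each of them. Indeed, the affine terms are absorbed in the $f_x$. The old $D_\pm$, and the remaining pairs with an end outside the smaller barrier, are absorbed in the new $D_\pm$. Furthermore, for $\lambda\ge35$,
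\[
t/n\le5\lambda\,t_k(\nu)/\Lambda\le t_{k-1}(7\lambda\nu).
\]
Cut any subinterval of $[0,t]$ into $n$ equal parts. The induction hypothesis and Lemma~3(a) show that the corresponding propagator of $H_0$ is $2\Lambda\delta_{k-1}$-opaque on the stretch. Lemma~3(b) then gives $\|X'\|\le C\Lambda\delta_{k-1}+e^{-\lambda}$. By Lemma~2, $\|X\|\le C\Lambda\delta_{k-1}+Ce^{-\lambda/2}$, which closes the induction. \eop

\subsection*{Proof of Theorem 1}

Let $T=t+\ell\ge1$. We may assume $\nu^2T^3\le R^{\alpha-\epsilon}$, since the bound is otherwise trivial. Together with $\nu T\le R^{1-\epsilon}$, this gives
\begin{equation}
T\le R^{-\epsilon/3}\,\frac{R}{v(R,\nu)}\le\Lambda^{-\alpha-13}\,\frac{R}{v(R,\nu)}.
\label{time}
\end{equation}
We have $A\in\cA_{x_0}$ and $B\in\cB_{x_0+R-1}$. Choose $k$ such that $m=m_k$ satisfies $R/\Lambda^2<m\le R/\Lambda$. Strictly between the bonds $x_0$ and $x_0+R-1$, place two adjacent $k$-barriers $I_1$ and $I_2$, flanked by two $k$-blocks $\beta_\pm$. Write $I=I_1\cup I_2=[a,b]$.

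\emph{Hypotheses of Lemma~2.} Let $\Omega$ be the set of all configurations, $S=\{\cN\le\nu\}$, and $\mu_x=\omega_x$. We may assume $S\ne\emptyset$. Where $\cN\le2\nu$, the activity is at most $Q=C\nu R$. There, the supports of $A$ and $B$ hold at most $C\nu R$ particles, so these operators move a configuration by at most $C\ell\nu R$. We take $g=C_1\nu RT$, with $C_1$ large enough that $g$ exceeds both this displacement and $3Qt+\lambda$. Summation by parts and the inequality $|\omega_x-\omega_{x+1}|\le C\omega_x/R$ give
\[
|\cN(h)-\cN(h')|\le C\,d(h,h')/R^2 .
\]
Hence $\cN\le\nu+C\nu T/R\le2\nu$ on $S^{5g}$, as required.

\emph{Freezing all the larger scales.} Consider the dyadic blocks of length $2^jm$, with $j\ge0$. Every pair $x<y$ with $x\not\sim_ky$ lies in exactly one product $\beta\times\beta'$ of two such blocks that are not adjacent but have adjacent parents. We freeze the products for which the smallest interval containing $\beta\cup\beta'$ meets $I$. There are at most $C\lambda$ of them for each $j$. Their blocks lie within $5\cdot2^jR$ of $x_0$, so the functions $(6\cdot2^j)^{-1-\alpha/4}\rho_{\beta,p}$ are 1-Lipschitz.

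We apply Lemma~2 to these functions and to those of $\beta_\pm$, with $\kappa=\lceil C\lambda\rceil(j+1)^2(p+1)^2$. Equations~(\ref{multipole}) and~(\ref{freeze}) give
\begin{equation}
\|E\|\le Cg^2\lambda^3m^{-\alpha-2}\sum_{j\ge0}(j+1)^4\,2^{-j\alpha/2}
\le C\lambda^3\Lambda^{2\alpha+4}\,\frac{\nu^2T^2}{R^\alpha}
\le\frac{\nu^2T^2}{R^{\alpha-\epsilon}}.
\label{top}
\end{equation}
The series converges for every $\alpha>0$, which is why the bound is uniform in $L$. Each product that was not frozen lies entirely on one side of $I$. Hence $H_0$ is $k$-local on both $I_1$ and $I_2$.

\emph{The corridor.} On $\cZ$, the mean heights in $\beta_\pm$ differ from their values $\bar h_\pm$ in $h^0$ by at most $C\lambda g/m\le C\lambda\Lambda^2\nu T\le R$. The corridor
\[
\Omega'=\{h:\ h_{a-1}\ge\bar h_--R,\ \ h_{b+1}\le\bar h_++R\}
\]
therefore contains $\cZ$, and it is preserved by $A$ and $B$. Since $h^0\in S$, we have $\bar h_+-\bar h_-\le C\nu R$. On $\Omega'$, both barriers thus have load at most $C\nu R\le\Lambda^3\nu m$. Equation~(\ref{time}) and $\lambda^{3k}\le\Lambda$ imply $t\le t_k(\Lambda^3\nu)$. By Lemma~4, the propagator $U_0$ of $H_0$ is $\delta_k$-opaque on $I_1$.

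Duhamel's formula gives $\|U'-U_0\|\le t\sup\|E\|$, so that $\|X'\|\le\delta_k+4t\sup\|E\|$. Lemma~2 and Eq.~(\ref{top}) now yield Eq.~(\ref{main}). The terms $\delta_k$ and $e^{-\lambda/2}$ are absorbed because $\nu,T\ge1$.

\emph{Correlations.} For an initial Fock state, repeat the construction with $h^0$ equal to that state. The ball of radius $5g$ around $h^0$ lies in $\cZ$. Lemma~1 then gives
\[
\|(U-U_0)|h^0\rangle\|\le e^{1-\lambda}+t\sup\|E\|.
\]
Let $z$ be the last bond of $I_1$. By Eq.~(\ref{twirl}), $U_0^\dagger AU_0$ lies within $\delta_k$ of $\cA_z$. Lemma~4 applies to $U_0^\dagger$ on $I_2$ as well, so $\|[U_0^\dagger BU_0,O]\|\le\delta_k$ for every unitary $O\in\cA_z$. Averaging over $O$ shows that $U_0^\dagger BU_0$ lies within $\delta_k$ of $\cB_z$. In a Fock state, the expectation value of a product of elements of $\cA_z$ and $\cB_z$ factorizes. The connected correlation is therefore at most $C(\delta_k+t\sup\|E\|)$, and Eq.~(\ref{top}) concludes the proof. \eop

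\subsection*{Proof of Theorem 2}

Fix the integer $p=\lceil3/(2\epsilon)\rceil$ and a power of two $\Gamma$ with $\Gamma^{\alpha/3}>3$. Let $M$ now be the power of two in $[R^\epsilon,2R^\epsilon)$. We use $2^{p+1}\Gamma^k$ qubits, with $k$ the smallest integer for which this number exceeds $R$. Qubit $j$ is one particle on the sites $2j-1$ and $2j$, with $\sigma_j^z=n_{2j}-n_{2j-1}$. Enough empty sites are added at both ends for the motion described below. All the couplings are off unless stated otherwise.

\emph{Local gates.} Tunneling and potentials within the pairs of sites implement arbitrary single-qubit gates, in parallel and in a time $O(1)$. Up to such gates, a controlled-$Z$ gate between neighbors is a sign $-1$ on the states in which the sites $2j$ and $2j+1$ are both occupied. For hard-core bosons, it is produced by applying $n_{2j}n_{2j+1}$ for a time $\pi$. For soft-core bosons, apply a balanced beam splitter on this bond, then $\sum_xn_x(n_x-1)/2$ for a time $\pi$, and then the inverse splitter. The splitter sends $|1,1\rangle$ into the span of $|2,0\rangle$ and $|0,2\rangle$, so this state alone changes sign.

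\emph{Stretched dipoles.} A tunneling pulse of duration $\pi/2$ exchanges the occupations of two sites, up to a phase. Let $\xi$ be odd, and apply $(\xi-1)/2$ layers of such pulses, alternately on all even and on all odd bonds. Particles that start on even sites move to the right, and the others move to the left. Particle $j$ ends at $2j-\frac12+\frac12\xi\sigma_j^z$.

A \emph{round} with signs $s_j=\pm1$ consists in flipping the qubits with $s_j=-1$, applying these layers, setting $V=1$ for a time $\theta$, and undoing the layers and the flips. It lasts $\theta+O(\xi)$. The phases due to the layers cancel, and up to a global phase the round equals
\begin{equation}
\exp\Big[-i\theta\Big(\sum_{j<l}s_js_l\,G(2l-2j)\,\sigma_j^z\sigma_l^z+\sum_j\phi_js_j\sigma_j^z\Big)\Big],\qquad
G(r)=\tfrac14\big[2w(r)-w(r+\xi)-w(r-\xi)\big].
\label{round}
\end{equation}
The fields $\phi_j$ do not depend on the signs. All rounds commute with one another.

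\emph{Gates between registers.} Divide the qubits into consecutive \emph{segments} of length $q$, a power of two with $q\ge2^p$. Group the segments in pairs, called \emph{registers}, and the registers in \emph{clusters} of $\Gamma$. A register is \emph{encoded} if all its qubits have the same $\sigma^z$, and it then carries one logical qubit. Suppose that all the registers are encoded. In any chosen family of clusters, select the first and the $r$th register, with the same $r\ge2$ throughout. We claim that logical controlled-$Z$ gates can be applied to all the selected pairs, leaving the other registers unchanged, with
\begin{equation}
\text{duration}\le CMq^{\alpha/3},\qquad\text{error in norm}\le CRM^{-2p}.
\label{gate}
\end{equation}

Let $\xi$ be the largest odd integer not exceeding $q^{\alpha/3}$, so that $\xi\le q$. Within each segment, define signs $e_j=\pm1$ by
\[
\sum_{j=0}^{q-1}e_jz^j=\big(1+z+\dots+z^{q/2^p-1}\big)\prod_{u=1}^p\big(1-z^{q/2^u}\big).
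\]
With these signs, two segments whose indices differ by $n\ge2$ have the logical coupling
\[
\gamma_n=\sum_{j,l=0}^{q-1}e_je_l\,G\big(2(nq+l-j)\big).
\]
Up to a common factor $\pm1/4$, this is a sum of $(q/2^p)^2$ finite differences of $w$ of order $2p+2$. Their steps are $\xi$ and $2q/2^u$ for $u=1,\dots,p$, each taken twice. Every such difference equals the product of its steps times a value of $w^{(2p+2)}$ in $[(2n-3)q,(2n+3)q]$. This derivative is a positive multiple of $r^{-\alpha-2p-2}$ at distance $r$, so there are no cancellations and
\begin{equation}
C^{-1}\le\frac{|\gamma_n|}{\xi^2q^{-\alpha}n^{-\alpha-2p-2}}\le C .
\label{gamma}
\end{equation}

Call the left segments of a selected pair \emph{partners}. Their indices differ by $n_0=2(r-1)$, which lies between $2$ and $2\Gamma$. Color each segment by its index modulo $M$, except that the second partner of each pair takes the color of the first. Distinct segments of the same color are then either partners or at least $M/2$ segments apart.

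Assign to the colors $M$ distinct nonconstant rows of the Sylvester-Hadamard matrix of order $2M$. Perform one round for each column, with $s_j$ equal to $e_j$ times the entry for the color of qubit $j$. The rows have zero sum and are mutually orthogonal. Hence the fields and all the couplings between different colors cancel exactly. The couplings within a segment give a global phase.

We choose $2M\theta=\pi/(4|\gamma_{n_0}|)$, which is at most $Cq^{\alpha/3}$ by Eq.~(\ref{gamma}). Each selected pair then undergoes the logical gate $\exp(\pm i\pi\sigma^z\otimes\sigma^z/4)$. This is a controlled-$Z$ gate up to $z$ rotations of one qubit in each register. On encoded states, the remaining terms in the exponent have norm at most
\[
CR\sum_{n\ge M/2}|\gamma_n/\gamma_{n_0}|\le CRM^{-2p}.
\]
The $2M$ rounds last $2M\theta+O(M\xi)$ in total, which proves Eq.~(\ref{gate}).

\emph{Encoding.} We finally implement $|z\rangle|0\cdots0\rangle\mapsto|z\cdots z\rangle$, coherently for $z=0,1$, by the recursion of Ref.~\cite{TranProtocol}. At each scale, the encoder acts in parallel on any chosen family of registers, while all the other registers are encoded and idle. For registers of $2^{p+1}$ qubits, local gates do this exactly in a time $O(1)$. A cluster is a register of the next scale. To encode it, call its first register the control and the others targets, and proceed as follows.
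\begin{enumerate}
\item Apply a Hadamard gate to the first qubit of each target, and encode all $\Gamma$ registers.
\item Apply a logical controlled-$Z$ gate between the control and each target in turn.
\item Decode the targets by running their encoder backward, and apply a Hadamard gate to their first qubits. These qubits now hold $z$.
\item Encode the targets again.
\end{enumerate}
An encoded register is also encoded at all smaller scales. In the ideal evolution, the hypothesis of Eq.~(\ref{gate}) thus holds whenever that gate is used. The encoding time for $n$ qubits obeys
\[
t_{\rm enc}(\Gamma n)\le3\,t_{\rm enc}(n)+CMn^{\alpha/3}.
\]
Since $\Gamma^{\alpha/3}>3$, the total time is at most $CMR^{\alpha/3}\le CR^{\alpha/3+\epsilon}$. The gate~(\ref{gate}) is used at most $C3^k\le CR$ times. By unitarity its errors add, and their sum is at most $CR^2M^{-2p}\le C/R$.

Take $\psi=|0\cdots0\rangle$. Let $B$ exchange the two sites of the first qubit, and let $A=(-1)^{n_x}$ at the site $x=R+2$. Up to errors $C/R$, the states $U\psi$ and $UB\psi$ are eigenstates of $A$ with opposite eigenvalues. Hence $\|[A(t),B]\psi\|\ge2-C/R$. Reflecting the chain puts $A$ and $B$ in the order used in the main text. \eop

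\begin{thebibliography}{99}
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{Cheneau} M. Cheneau \emph{et al.}, Nature \textbf{481}, 484 (2012).
\bibitem{KVS} T. Kuwahara, T. V. Vu, and K. Saito, Nat. Commun. \textbf{15}, 2520 (2024).
\bibitem{EL} A. Elgart and M. Lemm, arXiv:2611.02263.
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. \textbf{265}, 781 (2006).
\bibitem{FF} M. Foss-Feig, Z.-X. Gong, C. W. Clark, and A. V. Gorshkov, Phys. Rev. Lett. \textbf{114}, 157201 (2015).
\bibitem{CL} C.-F. Chen and A. Lucas, Phys. Rev. Lett. \textbf{123}, 250605 (2019).
\bibitem{KS} T. Kuwahara and K. Saito, Phys. Rev. X \textbf{10}, 031010 (2020).
\bibitem{TranBound} M. C. Tran \emph{et al.}, Phys. Rev. Lett. \textbf{127}, 160401 (2021).
\bibitem{TranProtocol} M. C. Tran \emph{et al.}, Phys. Rev. X \textbf{11}, 031016 (2021).
\bibitem{RSK} C. Rubiliani, C. Shang, and T. Kuwahara, arXiv:2611.00776.
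\bibitem{CCS} L. Cevolani, G. Carleo, and L. Sanchez-Palencia, Phys. Rev. A \textbf{92}, 041603(R) (2015).
\bibitem{LW} M. Lemm and T. Wessel, arXiv:2411.19241.
\bibitem{WH} Z. Wang and K. R. A. Hazzard, PRX Quantum \textbf{1}, 010303 (2020).
\bibitem{FLS} J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett. \textbf{128}, 150602 (2022).
\bibitem{VKS} T. V. Vu, T. Kuwahara, and K. Saito, Quantum \textbf{8}, 1483 (2024).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{ONL} X. Chen, R. Tessera, X. Wang, and G. Yu, Adv. Math. \textbf{218}, 1496 (2008).
\bibitem{FMM} L. Greengard and V. Rokhlin, J. Comput. Phys. \textbf{73}, 325 (1987).
\bibitem{Guo} A. Y. Guo, J. T. Young, R. Belyansky, P. Bienias, and A. V. Gorshkov, arXiv:2402.07974.
\bibitem{Leung} D. W. Leung, I. L. Chuang, F. Yamaguchi, and Y. Yamamoto, Phys. Rev. A \textbf{61}, 042310 (2000).
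\bibitem{Scaling} L. Cevolani, J. Despres, G. Carleo, L. Tagliacozzo, and L. Sanchez-Palencia, Phys. Rev. B \textbf{98}, 024302 (2018).
\end{thebibliography}

\end{document}
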